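\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Large time asymptotics without strict convexity]
{Large time asymptotics of solutions of Hamilton-Jacobi equations
without strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence, as $t\to\infty$, of solutions of coercive
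Hamilton-Jacobi equations on the torus. We prove convergence under an
inequality between three sublevel sets of the Hamiltonian which is strictly
weaker than each of the two conditions of Barles, Ishii and Mitake. With no
convexity assumption of any kind, we show that convergence holds for all but
countably many members of every strictly ordered family of normalized
Hamiltonians, and hence for a generic Hamiltonian. Countability is optimal.
For convex Hamiltonians we give a necessary and sufficient condition for
convergence in terms of the stationary problem.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine how much convexity is needed for
the solutions of a Hamilton-Jacobi equation to converge to steady states.

The first general convergence theorems are due to Namah and Roquejoffre
\cite{NR} and to Fathi \cite{F}. Fathi's dynamical method was carried over to
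continuous convex Hamiltonians by Davini and Siconolfi \cite{DS} and by
Ichihara and Ishii \cite{II}, who also relaxed strict convexity. Barles and
Souganidis \cite{BS} found a PDE method which applies to some nonconvex
Hamiltonians. It was developed in \cite{BM}, simplified and sharpened by
Barles, Ishii and Mitake \cite{BIM}, and extended to degenerate parabolic
equations by Ley and Nguyen \cite{LN}. For Hamiltonians independent of $x$,
Panov obtained sharp results in one dimension \cite{P1} and in the convex case
\cite{P2}. For nonconvex Hamiltonians depending on $x$, the conditions of
\cite{BIM} and their variants in \cite{BS,LN} are the most general ones that we
know of.

We work on the torus $\T^n=\R^n/\Z^n$ and consider
\[
\left\{\begin{aligned}
&u_t+H(x,D_xu)=0&&\text{in }\T^n\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{on }\T^n.
\end{aligned}\right.\tag{CP}
\]
Our standing hypotheses are the following.
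\begin{itemize}
\item[(H1)] $u_0\in C(\T^n)$ and $H\in C(\T^n\times\R^n)$.
\item[(H2)] $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{itemize}
Solutions, subsolutions and supersolutions are meant in the viscosity sense.
We write $\|\cdot\|$ for the sup-norm and $D^+$, $D^-$ for the super- and
subdifferential. The graph of $\ol D{}^+\varphi$ is by definition the closure
of the graph of $D^+\varphi$.

The following facts are classical; see \cite{LPV} and \cite[Section 1]{BIM}.

\begin{thm}\label{thm:basic} Assume \emph{(H1)} and \emph{(H2)}.

\emph{(i)} Problem \emph{(CP)} has a unique uniformly continuous solution,
which is Lipschitz on $\T^n\times[0,\infty)$ if $u_0\in\Lip(\T^n)$.

\emph{(ii)} If $u$ is a Lipschitz subsolution and $v$ a Lipschitz supersolution
of the equation in \emph{(CP)}, or if both are uniformly continuous solutions,
then $\max_x(u-v)(x,t)$ is nonincreasing in $t$.

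\emph{(iii)} There is exactly one $c=c(H)\in\R$ for which $H(x,Dv)=c$ has a
solution $v\in\Lip(\T^n)$.
\end{thm}

Subtracting a constant from $H$, we may arrange that
\begin{itemize}
\item[(H3)] $c(H)=0$.
\end{itemize}
The solutions of (CP) are then bounded. We call $H$ \emph{admissible} if it
satisfies (H1)--(H3). We say that it has the \emph{convergence property} if,
for every $u_0$, the function $u(\cdot,t)$ converges uniformly as $t\to\infty$.
The limit is then a Lipschitz solution of $H(x,Dv)=0$.

The main theorem of \cite{BIM} asserts the convergence property under either
of two conditions, called (A6)$_+$ and (A6)$_-$ there. They require, for all
sufficiently small $\eta>0$ and $\theta-1>0$, a constant $\psi>0$ such that
\[
H(x,p)\le0,\ \ H(x,q)\ge\pm\eta\ \ \Longrightarrow\ \
H(x,p+\theta(q-p))\ge\pm\theta\eta+\psi. \tag*{(A6)$_\pm$}
\]
The same conclusion is obtained in \cite[Section 4]{BIM} under conditions
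(A9)$_\pm$. In these, $H(x,p)\le0$ is replaced by $H(x,p)\le-f(x)$, where
$f\geq0$ is continuous and $H(x,Dv_0)\le-f$ has a subsolution $v_0$ on $\T^n$.
Each of these conditions concerns one side of the level $H=0$. We replace them
by a single condition.
\begin{itemize}
\item[(B)] For every $\delta>0$ there are $\alpha,\beta\in(-\delta,\delta)$ and
$\lambda\in(0,1)$ such that, whenever $H(x,p)\le\alpha$ and $H(x,q)\le\beta$,
\[
H(x,\lambda p+(1-\lambda)q)<\lambda\alpha+(1-\lambda)\beta.
\]
\end{itemize}
Our proof covers the following weaker version as well.
\begin{itemize}
\item[(B$^*$)] For every $\delta>0$ there are $k\ge1$,
$\alpha_1,\dots,\alpha_k\in(-\delta,\delta)$, $\lambda_1,\dots,\lambda_k>0$ and
$\varphi\in\Lip(\T^n)$, with $\|\varphi\|+|\sum_i\lambda_i-1|<\delta$, such that
\begin{equation}\label{eq:B}
H\Big(x,\,p_0+\sum_{i=1}^k\lambda_ip_i\Big)<\sum_{i=1}^k\lambda_i\alpha_i
\end{equation}
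whenever $\min_pH(x,p)\le-\delta$, $p_0\in\ol D{}^+\varphi(x)$ and
$H(x,p_i)\le\alpha_i$ for $1\le i\le k$.
\end{itemize}

\begin{thm}\label{thm:main}
An admissible Hamiltonian which satisfies \emph{(B)}, or more generally
\emph{(B$^*$)}, has the convergence property.
\end{thm}

Each of (A6)$_\pm$ implies (B), each of (A9)$_\pm$ implies (B$^*$), and there
are convex and nonconvex Hamiltonians which satisfy (B) but neither of
(A9)$_\pm$.

Structural hypotheses cannot simply be dropped: the equation $u_t+|u_x+1|=1$
has the solution $(2\pi)^{-1}\sin2\pi(x-t)$. Our second result says that such
behavior is exceptional among \emph{all} admissible Hamiltonians. We write
$G\succ H$ if $G\ge H$ and $0$ is not an interior point of the set
$\{H(x,p):G(x,p)=H(x,p)\}\subset\R$.

\begin{thm}\label{thm:generic}
\emph{(i)} Let $G\succ H$ be admissible, and let $u_G$, $u_H$ be the
corresponding solutions of \emph{(CP)} with the same initial datum. Then
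\[
\limsup_{t\to\infty}u_G(x,t)\le\liminf_{t\to\infty}u_H(x,t)
\quad\text{for all }x\in\T^n.
\]

\emph{(ii)} Let $\{H_\kappa\}_{\kappa\in I}$, $I\subset\R$, be admissible
Hamiltonians with $H_\kappa\succ H_{\kappa'}$ for $\kappa>\kappa'$. Then
$H_\kappa$ has the convergence property for all but countably many $\kappa$.
\end{thm}

Every admissible $H$ lies in such a family, for instance $H+\kappa|H|$ or
$H+\kappa H^2/(1+H^2)$ with $|\kappa|<1$. We deduce that convergence holds for a
dense $G_\delta$ set of Hamiltonians. The exceptional set in (ii) can be dense
in an interval.

When $H$ is convex in $p$ we can say exactly when convergence holds. Let $\cS$
be the set of subsolutions of $H(x,Dv)\le0$ on $\T^n$. Call $v\in\cS$
\emph{strict at} $y$ if $H(x,Dv)\le-\rho$ a.e.\ near $y$ for some $\rho>0$. The
\emph{Aubry set} $\cA$ consists of the points at which no $v\in\cS$ is strict
(see \cite{FS}). The \emph{static class} of $y\in\cA$ is
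\[
\Gamma(y)=\{z\in\T^n: v(z)-v(y)\text{ has the same value for all }v\in\cS\}.
\]

\begin{thm}\label{thm:convex}
For an admissible $H$ which is convex in $p$, the following are equivalent.
\begin{itemize}
\item[(a)] The convergence property fails.
\item[(b)] The equation $u_t+H(x,D_xu)=0$ has a time-periodic solution which is
not stationary.
\item[(c)] There are an open set $\Omega$ containing a static class, numbers
$T,\eta>0$, a locally Lipschitz map $\tau:\Omega\to\R/T\Z$ and $v\in\cS$ such
that
\begin{equation}\label{eq:c}
H(x,Dv+\eta D\tau)\le\eta,\qquad H(x,Dv-\eta D\tau)\le-\eta
\qquad\text{a.e.\ in }\Omega.
\end{equation}
\end{itemize}
\end{thm}

A \emph{crossing segment} of $H(x,\cdot)$ is a segment in $\R^n$ on which this
function is affine and takes both positive and negative values.

\begin{cor}\label{cor:convex}
Let $H$ be admissible and convex in $p$. If every static class contains one
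point $y$ such that $H(y,\cdot)$ has no crossing segment, then $H$ has the
convergence property.
\end{cor}

Criteria of another kind, stated in terms of extremal curves or of the action
over long times, can be found in \cite{II} and, for time-periodic Tonelli
systems, in \cite{Be}. Without convexity, both Corollary \ref{cor:convex} and
the implication (a)$\Rightarrow$(b) are false, as we show by examples. For
general $H$ we characterize convergence by a stability property (Proposition
\ref{prop:stable}), but we do not obtain a stationary criterion like (c).

Theorem \ref{thm:main} is proved in Section \ref{sec:main}, by means of a
maximum principle on which all three theorems rest. Section \ref{sec:cond}
compares (B) and (B$^*$) with the earlier conditions. Section \ref{sec:generic}
treats Theorem \ref{thm:generic} and its consequences, and Section
\ref{sec:convex} treats the convex case and the counterexamples.

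\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $H$ is admissible. By Theorem \ref{thm:basic}(ii) and the Cauchy
criterion, the set of data $u_0$ for which $u(\cdot,t)$ converges uniformly is
closed in $C(\T^n)$. Hence it suffices to consider a dense set of Lipschitz
data.

\subsection{Almost periodic solutions}
A function $U$ on $\T^n\times\R$ is called almost periodic if
$t\mapsto U(\cdot,t)$ is Bohr almost periodic with values in $C(\T^n)$. We use
the elementary theory of such functions \cite{C} freely. The next lemma is an
instance of a principle of Dafermos and Slemrod \cite{DaS}.

\begin{lem}\label{lem:ap}
Let $u$ solve \emph{(CP)} with $u_0\in\Lip(\T^n)$. There is an almost periodic
Lipschitz solution $U$ of $U_t+H(x,D_xU)=0$ in $\T^n\times\R$ such that
$\|u(\cdot,t)-U(\cdot,t)\|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Since $u$ is bounded and Lipschitz, its $\omega$-limit set $K\subset C(\T^n)$ is
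nonempty and compact, and each solution operator maps $K$ onto $K$. A
nonexpansive map of a compact metric space onto itself is an isometry
\cite[Theorem 1.6.15]{BBI}. Thus each element of $K$ is the value at $t=0$ of a
unique solution defined for all $t\in\R$ with values in $K$, and two such
solutions stay at a constant distance. These solutions have the Lipschitz bound
of $u$. With the sup-norm on $\T^n\times\R$ they form a space $\mathcal K$
isometric to $K$. As $\mathcal K$ is compact and invariant under time shifts,
its elements are almost periodic by Bochner's criterion.

Choose $t_j\to\infty$ and $U_j\in\mathcal K$ with
$\ep_j:=\|u(\cdot,t_j)-U_j(\cdot,t_j)\|\to0$. We may assume that $U_j\to U$ in
$\mathcal K$. For $t\ge t_j$ we have
$\|u(\cdot,t)-U(\cdot,t)\|\le\ep_j+\|U_j-U\|$, which proves the lemma.
\end{proof}

Put $\ol U(x)=\sup_tU(x,t)$ and $\ul U(x)=\inf_tU(x,t)$. These functions are
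Lipschitz, and almost periodicity gives
\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}u(x,t)=\ol U(x),\qquad
\liminf_{t\to\infty}u(x,t)=\ul U(x).
\end{equation}
In particular, $u$ converges if and only if $U$ is stationary. For
$\alpha\in\R$ we define
\[
U^\alpha(x,t)=\sup\{U(x,t+s)+\alpha s:\ s\in\R,\ \alpha s\le0\}.
\]

\begin{lem}\label{lem:env}
Let $U$ be an almost periodic Lipschitz solution of $U_t+H(x,D_xU)=0$.

\emph{(i)} $U^\alpha$ is Lipschitz, $U\le U^\alpha\le\ol U=U^0$, and
$U^\alpha\to\ol U$ uniformly as $\alpha\to0$.

\emph{(ii)} If $U^\alpha(x,t)>U(x,t)$ and $(p,a)\in D^+U^\alpha(x,t)$, then
$a=-\alpha$ and $H(x,p)\le\alpha$.
\end{lem}

\begin{proof}
In (i) only the convergence needs an argument. Given $\ep>0$, choose $\ell$ so
that every interval of length $\ell$ contains an $\ep$-almost period of $U$.
For each $x$, every such interval then contains a time $r$ with
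$U(x,r)\ge\ol U(x)-2\ep$. Using $[t,t+\ell]$ or $[t-\ell,t]$, we get
$U^\alpha\ge\ol U-2\ep-|\alpha|\ell$.

If $\alpha=0$, then (ii) holds because $\ol U$ is independent of $t$ and is a
supremum of subsolutions. If $\alpha\ne0$, the supremum defining
$U^\alpha(x,t)$ is attained at some $s$, and $s\neq0$ because
$U^\alpha(x,t)>U(x,t)$. Let $\phi\in C^1$ touch $U^\alpha$ from above at $(x,t)$
with gradient $(p,a)$. As $\alpha s<0$, the function
\[
(x',t',r)\mapsto U(x',r)+\alpha(r-t')-\phi(x',t')
\]
has a local maximum at $(x,t,t+s)$. Varying $t'$ gives $a=-\alpha$. Varying
$(x',r)$ gives $(p,-\alpha)\in D^+U(x,t+s)$, so that $H(x,p)\le\alpha$.
\end{proof}

\subsection{A formal computation}
Assume (B), let $U$ be nonstationary, and consider
\[
w=\lambda U^\alpha+(1-\lambda)U^\beta-U.
\]
Suppose that $w$ attains its maximum at a point where the three functions are
differentiable. For small $\delta$, both $U^\alpha$ and $U^\beta$ are close to
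$\ol U$, so both exceed $U$ at this point. By Lemma \ref{lem:env},
$p=D_xU^\alpha$ and $q=D_xU^\beta$ satisfy $H(x,p)\le\alpha$ and
$H(x,q)\le\beta$. From $D_xw=0$ and $w_t=0$ we obtain
\[
H(x,\lambda p+(1-\lambda)q)=H(x,D_xU)=-U_t=\lambda\alpha+(1-\lambda)\beta,
\]
which (B) forbids.

Suprema over time shifts with a linear penalty go back to \cite{BS}, and the
idea of combining them linearly is taken from \cite{BIM}. The difference here is
that almost periodicity makes $U^\alpha$ close to $\ol U$ for both signs of
$\alpha$. Several levels can therefore be used together, with arbitrary weights
and without a reference stationary subsolution.

\subsection{A maximum principle}
For later use we allow two Hamiltonians.

\begin{prop}\label{prop:key}
Let $G,H$ be admissible, and let $U,V$ be almost periodic Lipschitz solutions of
$U_t+G(x,D_xU)=0$ and $V_t+H(x,D_xV)=0$. Let $\alpha_i\in\R$ and $\lambda_i>0$
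for $1\le i\le k$, let $\varphi\in\Lip(\T^n)$, and let $X\subset\T^n$ be closed.
Assume that \eqref{eq:B} holds whenever
\begin{equation}\label{eq:constraint}
x\in X,\qquad p_0\in\ol D{}^+\varphi(x),\qquad
G(x,p_i)\le\alpha_i\quad(1\le i\le k).
\end{equation}
Let $\cO\subset X\times\R$ be a set on which $U^{\alpha_i}>U$ for every $i$. Then
\[
w=\varphi+\sum_{i=1}^k\lambda_iU^{\alpha_i}-V
\]
has the same supremum over $\T^n\times\R$ as over the complement $\cO^c$.
\end{prop}

\begin{proof}
The set of $(x,p_0,\dots,p_k)$ satisfying \eqref{eq:constraint} is compact.
Hence there is $\psi>0$ such that on this set
\begin{equation}\label{eq:margin}
H\Big(x,p_0+\sum_{i=1}^k\lambda_ip_i\Big)\le\sum_{i=1}^k\lambda_i\alpha_i-\psi.
\end{equation}
Suppose that $\sup_{\cO^c}w<\sup w$, where $\sup\emptyset=-\infty$. Put
$\chi(t)=(1+t^2)^{1/2}$. If $\ep\in(0,\psi)$ is small, then $w-\ep\chi$ attains
its maximum at a point $\hat z=(\hat x,\hat t)$ with
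$w(\hat z)>\sup_{\cO^c}w$. Thus $\hat z\in\cO$. In particular $\hat x\in X$, and
$U^{\alpha_i}>U$ near $\hat z$ for all $i$.

Write $f_0(x,t)=\varphi(x)$, $\lambda_0=1$ and $f_i=U^{\alpha_i}$ for $i\geq1$.
For $j\in\mathbb N$ we maximize
\[
\sum_{i=0}^k\big(\lambda_if_i(z_i)-j|z_i-z|^2\big)-V(z)-\ep\chi(t)-|z-\hat z|^2
\]
over $z=(x,t)$ and $z_i=(x_i,t_i)$ in a small closed ball centered at $\hat z$.
On the diagonal this function has a strict maximum at $\hat z$, so all the
maximizers tend to $\hat z$ as $j\to\infty$. For large $j$ they are interior,
and we have
\begin{align*}
(p_i,a_i)&:=2j\lambda_i^{-1}(z_i-z)\in D^+f_i(z_i),\\
(p,a)&:=\sum_{i=0}^k\lambda_i(p_i,a_i)-2(z-\hat z)-(0,\ep\chi'(t))\in D^-V(z).
\end{align*}
Here $a_0=0$, while Lemma \ref{lem:env} gives $a_i=-\alpha_i$ and
$G(x_i,p_i)\le\alpha_i$ for $i\ge1$. The $p_i$ are bounded, since the $f_i$ are
Lipschitz. Along a subsequence they converge to vectors $\hat p_i$ which satisfy
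\eqref{eq:constraint} at $\hat x$. Passing to the limit in $a+H(x,p)\ge0$ and
using $|\chi'|\le1$, we find
\[
H\Big(\hat x,\hat p_0+\sum_{i=1}^k\lambda_i\hat p_i\Big)
\ge\sum_{i=1}^k\lambda_i\alpha_i-\ep.
\]
This contradicts \eqref{eq:margin}.
\end{proof}

\subsection{Completion of the proof}
Condition (B) gives (B$^*$) with $k=2$ and $\varphi=0$, so we assume (B$^*$).
Let $U$ be given by Lemma \ref{lem:ap}, and fix $\ep>0$. Choose $\delta\in(0,1)$
so that $\delta(1+\|U\|)\le\ep$ and $U^\alpha\ge\ol U-\ep$ for
$|\alpha|\le\delta$. Take $\alpha_i,\lambda_i,\varphi$ from (B$^*$), and set
\[
\cO=\{\ol U-U>\ep\},\qquad X=\{x:\min_pH(x,p)\le-\delta\}.
\]
On the open set $\cO$ we have $U^\alpha>U$ for all $|\alpha|\le\delta$. Lemma
\ref{lem:env}(ii) with $\alpha=-\delta$ shows that $x\in X$ at each point
$(x,t)\in\cO$ where $U^{-\delta}$ is differentiable. Such points are dense in
$\cO$ and $X$ is closed, so $\cO\subset X\times\R$.

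We may thus apply Proposition \ref{prop:key} with $G=H$ and $V=U$. Since
\[
\|w-(\ol U-U)\|\le\|\varphi\|+\Big|\sum_i\lambda_i-1\Big|\,\|U\|
+\ep\sum_i\lambda_i\le3\ep,
\]
we get
\[
\sup(\ol U-U)\le3\ep+\sup_{\cO^c}w\le7\ep.
\]
As $\ep$ is arbitrary, $U$ is stationary, and the theorem follows. \qed

\section{Conditions (B) and (B$^*$)}\label{sec:cond}

We first recover the theorems of \cite{BIM}. Put $r=p+\theta(q-p)$, so that
$q=(1-\theta^{-1})p+\theta^{-1}r$. By contraposition, (A9)$_\pm$ yields
\begin{equation}\label{eq:contra}
H(x,p)\le-f(x),\ \ H(x,r)\le\pm\theta\eta\ \ \Longrightarrow\ \
H\big(x,(1-\theta^{-1})p+\theta^{-1}r\big)<\pm\eta.
\end{equation}
In the case of (A6)$_\pm$ we have $f=0$, and \eqref{eq:contra} is (B) with
$\alpha=0$, $\beta=\pm\theta\eta$ and $\lambda=1-\theta^{-1}$. In general, $v_0$
is Lipschitz by (H2), and $H(x,p)\le-f(x)$ for $p\in\ol D{}^+v_0(x)$. Hence
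\eqref{eq:contra} gives (B$^*$) with
\[
k=1,\qquad\alpha_1=\pm\theta\eta,\qquad\lambda_1=\theta^{-1},\qquad
\varphi=(1-\theta^{-1})v_0,
\]
provided that $\eta$ and $\theta-1$ are small enough. As is shown in
\cite[Section 4]{BIM}, this includes the case of Namah and Roquejoffre.

Note also that (B$^*$) imposes nothing near the points $x$ at which
$H(x,\cdot)\ge0$. This accounts for the exceptional compact set allowed in
\cite{BS,LN}. For example, the nonconvex assumption of \cite{LN}, in the first
order case, gives $H(x,0)\le0$, and $H(x,\mu p)>\mu H(x,p)$ for $p\ne0$, $\mu>1$
close to $1$ and $x$ outside such a set. Then (B$^*$) holds with $k=1$,
$\alpha_1>0$, $\lambda_1=1/\mu$ and $\varphi=0$.

Next, suppose that $H$ is convex in $p$. Then (B) holds if and only if no
$H(x,\cdot)$ has a crossing segment. Indeed, if $H(x,\cdot)$ has none, then for
every $\eta>0$
\begin{equation}\label{eq:mid}
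H(x,p)\le\eta,\ \ H(x,q)\le-\eta\ \ \Longrightarrow\ \
H\Big(x,\frac{p+q}2\Big)<0,
\end{equation}
because otherwise convexity forces $H(x,\cdot)$ to be affine on $[p,q]$ with end
values $\pm\eta$. Conversely, a crossing segment contains points $p,q$ with any
prescribed small values $\alpha,\beta$ of $H$, and these give equality in (B).

No convex function with a crossing segment can be admitted by a condition
invariant under affine changes of $p$. To see this, let $h$ be convex and
coercive with $h(\bar p+s\xi)=s$ for small $|s|$, and let $M$ be an invertible
matrix with $Me_1=\xi$. Then $H(p)=h(\bar p+Mp)$ is admissible, and
$\ep\sin2\pi(x_1-t)$ is a solution for small $\ep$.

\begin{example}
Let $G$ be admissible and convex in $p$. Let $g$ be an increasing homeomorphism
of $\R$ with $g(0)=0$ which is not concave in any neighborhood of $0$. Then
$H=g\circ G$ is admissible and satisfies (B). Indeed, there are arbitrarily
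small $a,b$, and $\lambda\in(0,1)$, with
$g(\lambda a+(1-\lambda)b)<\lambda g(a)+(1-\lambda)g(b)$, and we may take
$\alpha=g(a)$ and $\beta=g(b)$.

Now let $G(p)=|p+e_1|-1$. Whatever the choice of $v_0$ and $f$, we have $f(x)=0$
at a maximum point $x$ of $v_0$. Testing with $p=0$ and $q=se_1$, we see that
(A9)$_+$ forces $g(s)/s$ to be strictly increasing for small $s>0$, and
(A9)$_-$ forces the same for small $s<0$. Both fail for $g(s)=s+\max\{s,0\}$,
where $H$ is convex. Both also fail when $g(s)=s+s^5\sin(1/s)$ near $0$, where
$H$ is not convex.
\end{example}

\section{Hamiltonians without convexity}\label{sec:generic}

\subsection{Proof of Theorem \ref{thm:generic}}
(i) By Theorem \ref{thm:basic}(ii) we may assume that $u_0$ is Lipschitz. Let
$U$ and $V$ be the almost periodic solutions associated with $u_G$ and $u_H$.
Since $G\ge H$, comparison gives $u_G\le u_H$. Therefore
$\limsup_{t\to\infty}(U-V)(x,t)\le0$ for all $x$, and as $U-V$ is almost
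periodic, $U\le V$ on $\T^n\times\R$.

Since $G\succ H$, there are $\alpha_j\to0$ such that $G=H=\alpha_j$ holds at no
point. Consequently $G(x,p)\le\alpha_j$ implies $H(x,p)<\alpha_j$. We apply
Proposition \ref{prop:key} with $k=1$, the level $\alpha_j$, the weight $1$,
$\varphi=0$, $X=\T^n$ and $\cO=\{U^{\alpha_j}>U\}$. On $\cO^c$ we have
$w=U-V\le0$, and hence $U^{\alpha_j}\le V$ everywhere. Letting $j\to\infty$, we
get $\ol U\le V$, that is, $\ol U\le\ul V$. By \eqref{eq:limsup} this is the
assertion.

(ii) Fix $u_0\in\Lip(\T^n)$, and let $U_\kappa$ be the almost periodic solution
associated with $u_0$ and $H_\kappa$. By (i), the open intervals
\[
\Big(\int_{\T^n}\ul{U_\kappa}\,dx,\ \int_{\T^n}\ol{U_\kappa}\,dx\Big),
\qquad\kappa\in I,
\]
are pairwise disjoint, so at most countably many of them are nonempty. For all
other $\kappa$, the solution $U_\kappa$ is stationary. It remains to let $u_0$
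run through a countable set of Lipschitz functions dense in $C(\T^n)$. \qed

\subsection{Stability and genericity}
Let $H$ be admissible, and let $W$ be continuous with $0\le W\le|H|$ and $W>0$
on $\{H\ne0\}$. The Hamiltonians
\begin{equation}\label{eq:family}
H_\kappa=H+\kappa W,\qquad|\kappa|<1,
\end{equation}
are coercive and have the same sign as $H$. Thus they have the same stationary
solutions as $H$, and they are admissible. Two of them coincide only where they
vanish, so Theorem \ref{thm:generic} applies.

\begin{prop}\label{prop:stable}
Fix $u_0\in C(\T^n)$. Let $u_\kappa$ solve \emph{(CP)} for the Hamiltonian
\eqref{eq:family}, and put $\ol u_\kappa=\limsup_{t\to\infty}u_\kappa(\cdot,t)$.
Then the solution $u$ for $H$ converges uniformly as $t\to\infty$ if and only if
$\|\ol u_\kappa-\ol u\|\to0$ as $\kappa\to0$, where
$\ol u=\limsup_{t\to\infty}u(\cdot,t)$.
\end{prop}

\begin{proof}
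For $\kappa>0$, Theorem \ref{thm:generic}(i) gives
$\ol u_\kappa\le\liminf_{t\to\infty}u(\cdot,t)$. If $\ol u_\kappa\to\ol u$, then
$u$ converges pointwise, and hence uniformly by equicontinuity.

Conversely, suppose that $u(\cdot,t)\to v$. Given $\ep>0$, choose $t_0$ with
$\|u(\cdot,t_0)-v\|<\ep$. We have $u_\kappa(\cdot,t_0)\to u(\cdot,t_0)$
uniformly as $\kappa\to0$. For Lipschitz data this follows by comparison with
$u\pm C|\kappa|t$, and in general by approximation. So
$\|u_\kappa(\cdot,t_0)-v\|<\ep$ for small $|\kappa|$. Since $v$ is a stationary
solution for $H_\kappa$ too, this bound persists for $t\ge t_0$. Thus
$\|\ol u_\kappa-v\|\le\ep$.
\end{proof}

\begin{cor}
Let $\widetilde H$ be continuous and coercive, and let $\mathcal X$ be the
complete metric space of continuous $H$ with $\|H-\widetilde H\|<\infty$, under
the uniform distance. The set of $H\in\mathcal X$ for which $H-c(H)$ has the
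convergence property is a dense $G_\delta$.
\end{cor}

\begin{proof}
Density follows from Theorem \ref{thm:generic}(ii), applied to \eqref{eq:family}
with $H-c(H)$ in place of $H$ and $W=\min\{|H-c(H)|,1\}$. Next fix
$u_0\in\Lip(\T^n)$, let $u$ be the solution for $H-c(H)$, and put
\[
m(H,t)=\max_{0\le s\le1}\|u(\cdot,t+s)-u(\cdot,t)\|.
\]
By comparison, $c(H)$ is $1$-Lipschitz in $H$ and $u(\cdot,t)$ is
$2t$-Lipschitz in $H$. So $m$ is continuous in $H$. It is nonincreasing in $t$,
and Lemma \ref{lem:ap} shows that $u$ converges if and only if
$\inf_tm(H,t)=0$. This defines a $G_\delta$ set of Hamiltonians, and we
intersect these sets over a countable dense set of data.
\end{proof}

\begin{example}
Countability in Theorem \ref{thm:generic} is optimal. Let
$N\subset[-\frac12,\frac12]$ be any countable set. Take a continuous function
$\sigma:\T\to[-\frac12,\frac12]$ which, for each $\kappa\in N$, equals $\kappa$
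on some open interval $J_\kappa$. Such a function is obtained by inverting a
strictly increasing function with a jump at each point of $N$, then rescaling
and reflecting. With $g_\kappa(s)=s+\kappa|s|$, define on $\T^2\times\R^2$
\[
H(x,p)=g_{\sigma(x_2)}^{-1}\big(\max\{|p_1+1|,|p_2|\}-1\big).
\]
Then $H$ is coercive and $H(x,0)=0$, so $H$ is admissible. For $\kappa\in N$, the
Hamiltonian $H+\kappa|H|$ equals $p_1$ when $x_2\in J_\kappa$ and $|p|$ is small.
It therefore admits the solution $\chi(x_2)\sin2\pi(x_1-t)$ for every
$\chi\in C_c^1(J_\kappa)$ of small $C^1$ norm. Thus every $\kappa\in N$ is
exceptional.
\end{example}

\section{A necessary and sufficient condition for convex Hamiltonians}
\label{sec:convex}

Until Subsection \ref{sec:counter}, $H$ is admissible and convex in $p$. We
recall some standard facts (see \cite{BCD,FS}). A Lipschitz function is a
subsolution, of the stationary or of the evolution equation, if and only if it
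satisfies the inequality almost everywhere. Consequently the equi-Lipschitz set
$\cS$ is closed under convex combinations, under uniform limits, and under
suprema and infima of families bounded at one point.

Cover $\T^n\setminus\cA$ by countably many balls, on each of which some element
of $\cS$ is uniformly strict, and form a convex combination of these elements,
normalized to vanish at the origin. We obtain $v_*\in\cS$ and $f\in C(\T^n)$
with
\begin{equation}\label{eq:strict}
H(x,Dv_*)\le-f\le0\ \text{ in }\T^n,\qquad f>0\ \text{ on }\T^n\setminus\cA.
\end{equation}
Near a point $z\notin\cA$ we can add a small smooth bump to $v_*$ without
leaving $\cS$. Hence every static class is contained in $\cA$.

\subsection{Proof of Theorem \ref{thm:convex}}
It is obvious that (b) implies (a).

\subsubsection{{\rm (a)} implies {\rm (c)}}
By Lemma \ref{lem:ap} there is a nonstationary almost periodic Lipschitz
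solution $U$. We claim that $U(y,\cdot)$ is nonconstant for some $y\in\cA$.
Otherwise, for each $\ep>0$ the closed set $X=\{\ol U-\ul U\ge\ep\}$ is disjoint
from $\cA$. By \eqref{eq:strict} and convexity, Proposition \ref{prop:key} then
applies with $G=H$, $V=U$ and
\[
k=1,\quad\alpha_1=0,\quad\lambda_1=\lambda\in(0,1),\quad
\varphi=(1-\lambda)v_*,\quad\cO=\{\ol U-U>\ep\}.
\]
As $\lambda\to1$, the function $w$ tends uniformly to $\ol U-U$. We get
$\sup(\ol U-U)\le\ep$ for every $\ep$, a contradiction.

Fix such a point $y$. We now extract one Fourier mode of $U$, as one does for an
eigenfunction of a flow. Let $\mathcal M$ denote the mean value in $s\in\R$.
Since $U(y,\cdot)$ is real, almost periodic and nonconstant, there is
$\omega>0$ such that the Lipschitz functions
\[
v(x)=\mathcal M\,[U(x,s)],\qquad A(x)=\mathcal M\,[U(x,s)e^{-i\omega s}]
\]
satisfy $A(y)\ne0$. Put $T=2\pi/\omega$. The function
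\[
v(x)+\re\big(e^{i\omega t}A(x)\big)
=\lim_{j\to\infty}\frac1{jT}\int_0^{jT}U(x,t+s)(1+\cos\omega s)\,ds
\]
is a uniform limit of averages of time shifts of $U$ with respect to probability
measures. By convexity it is a subsolution. So at every point $x$ where $v$ and
$A$ are differentiable,
\begin{equation}\label{eq:mode}
H\big(x,Dv+\re(\xi DA)\big)\le\omega\im(\xi A)
\quad\text{for all }\xi\in\mathbb C,\ |\xi|=1.
\end{equation}
Averaging over $\pm\xi$ shows that $v\in\cS$.

Let $R=|A|$. On $\{R>0\}$ write $A=Re^{-i\omega\tau}$, with $\tau$ locally
Lipschitz and valued in $\R/T\Z$. Then
$e^{i\omega\tau}DA=DR-i\omega RD\tau$. Taking $\xi=e^{i\omega\tau}$ and
$\xi=\pm ie^{i\omega\tau}$ in \eqref{eq:mode}, we obtain, a.e.\ on $\{R>0\}$,
\begin{equation}\label{eq:polar}
H(x,Dv+DR)\le0,\qquad H(x,Dv\pm\omega RD\tau)\le\pm\omega R.
\end{equation}
Since $DR=0$ a.e.\ on $\{R=0\}$, the first inequality shows that $v+R\in\cS$.
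Thus $R$ is a difference of two elements of $\cS$, and so it is constant on
$\Gamma(y)$. The open set $\Omega=\{R>R(y)/2\}$ therefore contains $\Gamma(y)$.
Finally, put $\eta=\omega R(y)/2$. A convex combination of the second inequality
in \eqref{eq:polar} with $H(x,Dv)\le0$ gives \eqref{eq:c}.

\subsubsection{{\rm (c)} implies {\rm (b)}}
Let $\Gamma(y)\subset\Omega$ with $y\in\cA$. We may assume that $\tau(y)=T/2$.
Let $v^+$ and $v^-$ be the supremum and the infimum of the elements of $\cS$
which vanish at $y$. Then $v^\pm\in\cS$, and $d=v^+-v^-\ge0$ vanishes exactly on
$\Gamma(y)$. Choose $r>0$ with $\{d\le r\}\subset\Omega$, and set
\[
R=\max\{r-d,0\},\qquad v_1=v^++R/2.
\]
Both $v^+$ and $v^++R=\max\{v^+,v^-+r\}$ belong to $\cS$. By this, \eqref{eq:c}
and convexity, we have almost everywhere
\begin{equation}\label{eq:two}
\begin{aligned}
H(x,Dv_1+sDR)&\le0&&\text{in }\T^n,\text{ for }|s|\le1/2,\\
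H(x,Dv+sD\tau)&\le s&&\text{in }\Omega,\text{ for }|s|\le\eta.
\end{aligned}
\end{equation}

Let $\omega=2\pi/T$ and $\vartheta=\omega(t-\tau(x))$. For $0<\ep\le1/4$ with
$2\ep\omega r\le\eta$, define
\[
Z(x,t)=\tfrac12(v+v_1)+\ep R\cos\vartheta,
\]
the last term being zero outside $\Omega$. As $R$ has compact support in
$\Omega$, the function $Z$ is Lipschitz, and it is $T$-periodic in $t$. In
$\Omega$ we have
\[
D_xZ=\tfrac12\big(Dv+2\ep\omega R\sin\vartheta\,D\tau\big)
+\tfrac12\big(Dv_1+2\ep\cos\vartheta\,DR\big),
\]
so \eqref{eq:two} yields $H(x,D_xZ)\le\ep\omega R\sin\vartheta=-Z_t$ a.e. Off
the support of $R$ we have $Z=(v+v_1)/2$. Hence $Z$ is a subsolution. Note also
that $Z(y,T/2)-Z(y,0)=2\ep r>0$.

Let $u$ solve (CP) with $u_0=Z(\cdot,0)$. Then $u\ge Z$, and in particular
$u(\cdot,T)\ge u_0$. So $u(x,t+jT)$ is nondecreasing in $j$, and converges to a
$T$-periodic Lipschitz solution $U\ge Z$. By Jensen's inequality, the average
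$\hat u=(jT)^{-1}\int_0^{jT}u(\cdot,t)\,dt$ satisfies
\[
H(x,D\hat u)\le-\frac{u(x,jT)-u_0(x)}{jT}\le0\quad\text{a.e.}
\]
Thus $\hat u\in\cS$. Since $\hat u$ cannot be strict at $y\in\cA$, we must have
$u(y,jT)=u_0(y)$ for all $j$. It follows that
\[
U(y,0)=Z(y,0)<Z(y,T/2)\le U(y,T/2),
\]
and $U$ is not stationary. \qed

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Suppose that (c) holds. The static class contained in $\Omega$ has a point $y$
at which \eqref{eq:mid} is valid. By compactness there is $\rho>0$ such that
\eqref{eq:mid} holds for all $x$ near $y$, with the conclusion
$H(x,(p+q)/2)\le-\rho$. Taking $p,q=Dv\pm\eta D\tau$, we find that $v$ is strict
at $y$. This is impossible, since $y\in\cA$.
\end{proof}

\begin{remark}
Let $\ol H(P)=c(H(\cdot,P+\cdot))$ be the effective Hamiltonian. Condition (c)
holds with $\Omega=\T^n$ if and only if $\ol H$ is linear and nonconstant on a
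segment $[-sm,sm]$ with $m\in\Z^n$ and $s>0$. Indeed, a map $\tau$ on $\T^n$
lifts to $Tm\cdot x$ plus a periodic function, so \eqref{eq:c} gives
$\ol H(\pm\eta Tm)\le\pm\eta$. Linearity follows because $\ol H$ is convex and
$\ol H(0)=0$. Conversely, if $H(x,\pm sm+Dv_\pm)=\pm sb$ with $b>0$, we take
\[
v=\frac{v_++v_-}2,\qquad\eta=sb,\qquad T=\frac1b,\qquad
\tau=\frac{m\cdot x}b+\frac{v_+-v_-}{2sb}.
\]
This is therefore the exact criterion when $\T^n$ is a single static class. It
is the analogue, for Hamiltonians depending on $x$, of Panov's nondegeneracy
condition \cite{P2}.
\end{remark}

\subsection{Two nonconvex counterexamples}\label{sec:counter}

\begin{example}
Convergence can fail although no $H(x,\cdot)$ is affine on any segment. Let
$n=1$ and
\[
P(x,E)=E+E^2\cos2\pi x+E^3\sin2\pi x,
\]
which is increasing in $E\in[-\frac14,\frac14]$. Define $H(x,\cdot)$ on
$[-\frac18,\frac18]$ as the inverse of $P(x,\cdot)$, and extend it by
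$H(x,\pm(\frac18+s))=H(x,\pm\frac18)+s^2$ for $s>0$. Then $H(x,0)=0$, so $H$ is
admissible, and $H(x,\cdot)$ is affine on no interval.

Let $a(x)$ and $b(x)$ be the primitives of $\cos2\pi x$ and $\sin2\pi x$ which
vanish at $0$; they are periodic. Put $h(s)=\ep\sin2\pi s$ and $E=-h'(s)$. For
small $\ep$ the relations
\[
t=s+x+2aE+3bE^2,\qquad U=h(s)-aE^2-2bE^3
\]
define a smooth function $U(x,t)$. It is $1$-periodic in $x$, because $t$ and
$U$ are unchanged under $(x,s)\mapsto(x+1,s-1)$. Differentiation gives
$dU=P(x,E)\,dx-E\,dt$. Hence $U_t+H(x,U_x)=0$, while $U(0,t)=h(t)$ does not
converge.
\end{example}

\begin{example}
Convergence can fail although every time-periodic solution is constant. Let
$n=2$, let $e$ be a unit vector of irrational slope, and let $e'$ be a unit
vector orthogonal to it. With $Y=[-e,e]\cup[-e',e']$, the Hamiltonian
\[
H(p)=\tfrac12\,e\cdot p+\dist(p,Y)
\]
is admissible. Let $\zeta$ be the periodic function given on
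$[-\frac12,\frac12]^2$ by
\[
\zeta(x)=\min\big\{0,\ \max\{|x\cdot e|,|x\cdot e'|\}-\tfrac14\big\}.
\]
Then $D^+\zeta(x)\subset Y$ for all $x$, so $\zeta$ solves $\dist(D\zeta,Y)=0$.
Therefore $\zeta(x-te/2)$ is a solution which does not converge.

Now let $U$ be a $T$-periodic solution. The function $V(x,t)=U(x+te/2,t)$ solves
$V_t+\dist(D_xV,Y)=0$, so it is nonincreasing in $t$. Its integral over $\T^2$
is $T$-periodic. Thus $V$ is independent of $t$ and Lipschitz, with $DV\in Y$
a.e. Moreover $V$ is invariant under translation by $Te/2$, so its Fourier
coefficients are supported in $\{m\in\Z^2:Tm\cdot e/2\in\Z\}$. As $e$ has
irrational slope, this set lies on a line through the origin of rational
direction. Then $DV$ takes its values in that line, which meets $Y$ only at $0$.
Hence $U$ is constant.
\end{example}

\end{document}
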